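\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title{Cyclic powers and cycle classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benoist's theorem comparing Steenrod operations on Chow groups and in \'etale cohomology over an arbitrary field. By semi-purity, the cycle class map commutes with cyclic powers, and the theorem follows by restriction to the diagonal. No alteration and no Wu theorem is needed.
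\end{abstract}

\maketitle

\section{Introduction}

This note computes the Steenrod operations of an algebraic cohomology class directly from their definition.

\subsection{The comparison theorem}

Let $k$ be a field and let $\ell$ be a prime number invertible in $k$. Steenrod operations act on the mod $\ell$ \'etale cohomology of smooth varieties over $k$ and, by work of Brosnan \cite{Brosnan}, on their mod $\ell$ Chow groups. Benoist \cite[Theorem 1.1]{Benoist} determined how the cycle class map $\cl$ relates the two actions, and used the answer to construct non-algebraic cohomology classes. Our goal is a simpler proof of his result.

Set $\Sq:=\sum_i\Sq^i$ and $P:=\sum_iP^i$. For $\ell=2$, let $\varpi\in H^1(k,\Z/2)$ be the Kummer class of $-1$.

\begin{thm}[Benoist; see \S\ref{parproof}]
\label{main}
For every smooth quasi-projective variety $X$ over~$k$ and every $x\in\CH^c(X)/\ell$,
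\begin{alignat*}{2}
\Sq(\cl(x))&=\sum_{i\geq 0}(1+\varpi)^{c-i}\cdot\cl(\Sq^{2i}(x))&\quad&\text{if }\ell=2,\\
P(\cl(x))&=\cl(P(x))&&\text{if $\ell$ is odd.}
\end{alignat*}
\end{thm}

The difficulty is that the subvarieties representing $x$ may be singular. In \cite{Benoist}, Gabber's prime-to-$\ell$ alterations are used to push $x$ forward from smooth varieties. Both sides are then evaluated by means of two relative Wu theorems. The \'etale one is proved there using \'etale Stiefel--Whitney classes, deformation to the normal cone and a computation on projective space.

We leave the singularities alone. In both theories, Steenrod operations are the coefficients of the restriction to the diagonal of a $\Z/\ell$-equivariant class on $X^\ell$, the cyclic power. For a subvariety $Z\subset X$, the two cyclic powers have support in $Z^\ell$, and they agree once the group action is forgotten. They lie in the lowest degree in which cohomology with support in $Z^\ell$ can be non-zero, so they are equal (Proposition~\ref{key}). It remains to compare coefficients. The factor $1+\varpi$ appears because, for $\ell=2$, one expansion is in powers of a degree $1$ class $u$ and the other is in powers of $u^2+\varpi u$.

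Besides the constructions of the operations, the proof only uses the standard facts of \S\ref{conventions}.

\subsection{Earlier work}

The closest precedent is the article \cite{BJ} of Brosnan and Joshua, who relate Voevodsky's motivic operations to simplicial and \'etale ones over perfect fields. The strategy of comparing total power operations is theirs. As noted in \cite[Remarks 3.2 and 3.6]{Benoist}, their formula does not involve $\varpi$, and passing from Voevodsky's operations to Brosnan's would require a further comparison. Our point is that, for cycles, semi-purity carries out this strategy in a few lines, over any field and without motivic cohomology. For other motivic approaches, see \cite[\S 3.3]{HKO} for a comparison over algebraically closed fields, and \cite{Hu} for a proof without desingularization that Thom's obstructions vanish on algebraic cycles over $\C$.

The constructions we use are known. Cyclic powers are due to Steenrod \cite{SE}. They were adapted to cycles in \cite{FM,Totaro,Brosnan} and to sheaves in \cite{Epstein}. The functorial form given in \S\ref{parcyclic} appears for instance in \cite{Lonergan}. Lemma \ref{cohoB} (ii) is a special case of \cite[Proposition 3.3]{GW} and \cite[Lemma 2.2]{Benoist}, and has a motivic analogue \cite[Theorem 6.10]{Voevodsky}; we prove it directly.

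\subsection{Conventions}
\label{conventions}

Varieties are quasi-projective schemes over $k$. We set $\Lambda:=\Z/\ell$. Cohomology of varieties is \'etale, and omitted coefficients are $\Lambda$. Tate twists congruent modulo $\ell-1$ are identified using $\zeta^{\otimes(\ell-1)}$, which does not depend on the primitive $\ell$-th root of unity $\zeta$.

We use the homotopy invariance of \'etale cohomology, and the following facts from \cite[Cycle, \S\S 2.1--2.3]{SGA45}. Let $Z$ be a closed subscheme of pure codimension~$c$ of a smooth variety $Y$. Semi-purity states that
\begin{equation}
\label{semipurity}
H^q_Z(Y,\bmu_\ell^{\otimes c})=0\quad\text{for }q<2c.
\end{equation}
The fundamental cycle $[Z]$ has a class $s_Z\in H^{2c}_Z(Y,\bmu_\ell^{\otimes c})$, compatible with smooth pull-backs and exterior products. Forgetting the support of $s_Z$ gives $\cl([Z])$. The map $\cl:\CH^*(Y)/\ell\to H^{2*}(Y,\bmu_\ell^{\otimes *})$ is a ring morphism that commutes with pull-backs between smooth varieties. In codimension $1$, it is the boundary map of the Kummer sequence.

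\section{Steenrod operations and cyclic powers}
\label{seccyclic}

After fixing notation in \S\ref{parBorel}, we recall Brosnan's definition in \S\ref{parChow}. We introduce cyclic powers in \'etale cohomology in \S\ref{parcyclic}, and check in \S\ref{paretale} that they compute the Steenrod operations used in \cite{Benoist}.

In this section, we assume that $k$ contains a primitive $\ell$-th root of unity $\zeta$, which we use to trivialize all Tate twists. We let $\varpi\in H^1(k,\Lambda)$ be the Kummer class of~$\zeta$; for $\ell=2$, this is the class defined above. We fix a smooth variety $X$ and integers $c\geq 0$ and $N>c\ell$.

\subsection{The Borel construction}
\label{parBorel}

Let the generator of $G:=\Z/\ell$ act on $U:=\A^N_k\setminus\{0\}$ by multiplication by $\zeta$. This action is free. Set $B:=U/G$, and $Y_G:=(Y\times U)/G$ for any $G$-variety $Y$. Let $G$ act trivially on $X$ and by cyclic permutations on $X^\ell$. The quotient map and the diagonal give morphisms of smooth varieties
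$$X^\ell\times U\xrightarrow{\ \pi\ }(X^\ell)_G\xleftarrow{\ \Delta\ }X\times B.$$

Let $u\in H^1(G)=\Hom(G,\Lambda)$ be the identity and let $v\in H^2(G)$ be its Bockstein. Then $H^*(G)=\Lambda[u]$ with $v=u^2$ if $\ell=2$, and $H^*(G)=\Lambda[u,v]/(u^2)$ if $\ell$ is odd. The torsor $U\to B$ induces a morphism $H^*(G)\to H^*(B)$. Viewed as a $\bmu_\ell$-torsor, it also defines a line bundle on $B$, with first Chern class $t\in\CH^1(B)/\ell$.

\begin{lem}
\label{cohoB}
\textup{(i)} The ring morphism $H^*(X)\otimes H^*(G)\to H^*(X\times B)$ is bijective in degrees $\leq 2c\ell$.

\textup{(ii)} One has $\cl(t)=v+\varpi u$ in $H^2(B)$.
\end{lem}

\begin{proof}
As $G$ acts trivially on $X$ and $\Lambda$ is a field, $H^*(X)\otimes H^*(G)$ is the equivariant cohomology ring $H^*_G(X)$. By homotopy invariance and (\ref{semipurity}), the pull-back $H^q(X)\to H^q(X\times U)$ is bijective for $q\leq 2N-2$. By the Hochschild--Serre spectral sequences, so is $H^q_G(X)\to H^q_G(X\times U)=H^q(X\times B)$. This proves (i).

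The sequence $1\to\bmu_\ell\to\bmu_{\ell^2}\to\bmu_\ell\to 1$ maps to the Kummer sequence, so its boundary map sends $u$ to $\cl(t)$. We compute it on cochains of $\pi_1(B)$. Represent $u$ by $\chi:\pi_1(B)\to\{0,\dots,\ell-1\}$, and choose an $\ell$-th root $\xi$ of $\zeta$, so that $g(\xi)=\zeta^{\varpi(g)}\xi$. The coboundary of $g\mapsto\xi^{\chi(g)}$ is
$$(g,h)\mapsto g(\xi^{\chi(h)})\,\xi^{\chi(g)-\chi(gh)}=\zeta^{\,(\chi(g)+\chi(h)-\chi(gh))/\ell\,+\,\varpi(g)\chi(h)}.$$
The two terms of the exponent represent $v$ and $\varpi u$, which proves (ii).
\end{proof}

\subsection{Brosnan's operations}
\label{parChow}

On Chow groups, we write $P^i:=\Sq^{2i}$ when $\ell=2$. One has $\CH^*(X\times B)/\ell=(\CH^*(X)/\ell)[t]/(t^N)$. Brosnan's operations are the additive maps whose values on the class $x$ of an integral subvariety $Z\subset X$ of codimension $c$ are defined by
\begin{equation}
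\label{defChow}
\Delta^*[(Z^\ell)_G]=\sum_{i=0}^cP^i(x)\cdot(-t^{\ell-1})^{c-i}\quad\text{in }\CH^{c\ell}(X\times B)/\ell,
\end{equation}
with $P^i(x)=0$ for $i>c$ (see \cite[Definition 8.11]{Brosnan} and the construction leading to it). Here $-t^{\ell-1}=\prod_{j=1}^{\ell-1}jt$ is the top Chern class of the reduced regular representation of $G$. With this normalization, $P^0(x)=x$ and $P^c(x)=x^\ell$.

\subsection{Cyclic powers in \'etale cohomology}
\label{parcyclic}

Let $K$ be a complex of \'etale sheaves of $\Lambda$-modules on $X$. The complex $K^{\boxtimes\ell}$ on $X^\ell$ is $G$-equivariant, with the Koszul sign rule. Its pull-back to $X^\ell\times U$ therefore descends to a complex $\Pi(K)$ on $(X^\ell)_G$. The functor $\Pi$ preserves quasi-isomorphisms, by the K\"unneth formula over the field $\Lambda$ applied to stalks. By the universal property of localization, which does not require additivity, it induces a functor between derived categories.

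For a closed subscheme $i:Z\hookrightarrow X$, set $\Lambda_Z:=i_*\Lambda$. Then $H^{2c}_Z(X)$ is the set of morphisms $\Lambda_Z\to\Lambda[2c]$ in the derived category. One has $\Pi(\Lambda_Z)=\Lambda_{(Z^\ell)_G}$ and, as $2c$ is even, $\Pi(\Lambda[2c])=\Lambda[2c\ell]$. Applying $\Pi$ to morphisms thus defines the \textit{cyclic power}
$$\Pi:H^{2c}_Z(X)\to H^{2c\ell}_{(Z^\ell)_G}((X^\ell)_G).$$
It commutes with forgetting supports, since $\Pi$ sends the restriction map $\Lambda\to\Lambda_Z$ to the restriction map $\Lambda\to\Lambda_{(Z^\ell)_G}$. By construction,
\begin{equation}
\label{underlying}
\pi^*\Pi(a)=a\times\dots\times a\times 1\quad\text{in }H^{2c\ell}_{Z^\ell\times U}(X^\ell\times U).
\end{equation}

\subsection{Restriction to the diagonal}
\label{paretale}

We first recall Steenrod's construction (see \cite[Chapter VII]{SE}, and \cite[\S\S 7--8]{May} for the simplicial setting). Let $W\to\Lambda$ be the periodic free resolution over $\Lambda[G]$, and let $C(S)$ be the complex of $\Lambda$-chains of a simplicial set $S$. There are $G$-equivariant chain maps
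$$\psi_S:W\otimes C(S)\to C(S)^{\otimes\ell},$$
natural in $S$ and compatible with the augmentations to $\Lambda$. If $b\in H^{2c}(S)$ is the class of a cocycle $\varphi:C(S)\to\Lambda[2c]$, the equivariant cocycle $\varphi^{\otimes\ell}\circ\psi_S$ has a class $D(b)\in H^*(S)\otimes H^*(G)$ of degree $2c\ell$. The Steenrod operations are its coefficients:
\begin{equation}
\label{deftop}
\begin{alignedat}{2}
D(b)&=\sum_{j=0}^{2c}\Sq^j(b)\cdot u^{2c-j}&\quad&\text{if }\ell=2,\\
D(b)&\equiv\sum_{i=0}^cP^i(b)\cdot(-v^{\ell-1})^{c-i}\pmod u&&\text{if $\ell$ is odd.}
\end{alignedat}
\end{equation}

In \cite[\S 2.1]{Benoist}, these operations are transported to $X$ through its \'etale topological type. In other words, $H^*(X)$ is the filtered colimit of the $H^*(S)$, where $S=\pi_0(V_\bullet)$ and $V_\bullet\to X$ runs over the rigid \'etale hypercoverings \cite[Definition~4.4, Proposition~5.9]{Friedlander}, and the maps $\theta:H^*(S)\to H^*(X)$ commute with Steenrod operations by definition. For $a=\theta(b)$, set $D(a):=(\theta\otimes 1)(D(b))\in H^*(X)\otimes H^*(G)$. Then (\ref{deftop}) holds with $a$ in place of $b$.

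\begin{prop}
\label{diagonal}
For $a\in H^{2c}(X)$, the image of $D(a)$ in $H^{2c\ell}(X\times B)$ is $\Delta^*\Pi(a)$.
\end{prop}

\begin{proof}
Choose $V_\bullet$, $S$, $b$ and $\varphi$ as above, with $a=\theta(b)$. Let $\cC$ be the complex of sheaves associated with $T\mapsto C(\Hom_X(T,V_\bullet))$, for $T$ connected and \'etale over $X$. It is a resolution of $\Lambda$ because $V_\bullet$ is a hypercovering. The maps $\Hom_X(T,V_\bullet)\to S$ induce a morphism $p$ from $\cC$ to the complex of constant sheaves $C(S)$. By definition of $\theta$, the class $a$ is represented by $\varphi\circ p:\cC\to\Lambda[2c]$.

As $\psi$ is natural, it sheafifies. We get a commutative diagram of $G$-equivariant complexes of sheaves on $X$
$$\xymatrix@C=3em@R=4ex{
W\otimes\cC\ar[r]^-{1\otimes p}\ar[d]_{\psi}&W\otimes C(S)\ar[d]^{\psi_S}&\\
\cC^{\otimes\ell}\ar[r]^-{p^{\otimes\ell}}&C(S)^{\otimes\ell}\ar[r]^-{\varphi^{\otimes\ell}}&\Lambda[2c\ell],
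}$$
whose left vertical arrow is a morphism of resolutions of $\Lambda$. Hence the bottom row represents the same class in $H^{2c\ell}_G(X)$ as $(\varphi^{\otimes\ell}\circ\psi_S)\circ(1\otimes p)$, namely $(\theta\otimes 1)(D(b))=D(a)$. On the other hand, the bottom row is the restriction of $(\varphi\circ p)^{\boxtimes\ell}$ to the diagonal. After pull-back to $X\times U$ and descent to $X\times B$, it therefore represents $\Delta^*\Pi(a)$.
\end{proof}

\section{Cyclic powers of algebraic classes}

We compare the two cyclic powers in \S\ref{parkey}, and deduce Theorem \ref{main} in \S\ref{parproof}.

\subsection{An application of semi-purity}
\label{parkey}

We keep the assumptions of Section \ref{seccyclic}.

\begin{prop}
\label{key}
If $Z\subset X$ is an integral subvariety of codimension $c$, then
$$\Pi(\cl([Z]))=\cl([(Z^\ell)_G])\quad\text{in }H^{2c\ell}((X^\ell)_G).$$
\end{prop}

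\begin{proof}
The subscheme $Z^\ell\times U$ of $X^\ell\times U$ has pure codimension $c\ell$. By (\ref{semipurity}), the Hochschild--Serre spectral sequence
$$E_2^{r,q}=H^r\big(G,H^q_{Z^\ell\times U}(X^\ell\times U)\big)\Longrightarrow H^{r+q}_{(Z^\ell)_G}((X^\ell)_G)$$
has $E_2^{r,q}=0$ for $q<2c\ell$. Its edge map
$$\pi^*:H^{2c\ell}_{(Z^\ell)_G}((X^\ell)_G)\to H^{2c\ell}_{Z^\ell\times U}(X^\ell\times U)$$
is thus injective. By (\ref{underlying}) and the compatibility of cycle classes with exterior products and \'etale pull-backs,
$$\pi^*\Pi(s_Z)=s_Z\times\dots\times s_Z\times 1=s_{Z^\ell\times U}=\pi^*s_{(Z^\ell)_G}.$$
So $\Pi(s_Z)=s_{(Z^\ell)_G}$, and we conclude by forgetting supports.
\end{proof}

\subsection{Comparing coefficients}
\label{parproof}

The field $k$ is now arbitrary, with $\ell$ invertible in~$k$. Steenrod operations in twisted \'etale cohomology are defined by descent from $k(\bmu_\ell)$, over which they are the untwisted ones for any choice of $\zeta$ (see \cite{GW} or \cite[\S 2.2]{Benoist}). Brosnan's operations also commute, by construction, with the extension of scalars to $k(\bmu_\ell)$.

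\begin{proof}[Proof of Theorem \ref{main}]
The extension $k(\bmu_\ell)/k$ has degree prime to $\ell$, so it induces injections on mod $\ell$ cohomology. We may therefore assume that $k$ contains a primitive $\ell$-th root of unity, and use the notation of Section \ref{seccyclic}. Both sides of the formulas being additive, we may further assume that $x=[Z]$ with $Z$ integral.

Set $a:=\cl(x)$. By Proposition \ref{key}, one has $\Delta^*\Pi(a)=\cl(\Delta^*[(Z^\ell)_G])$. Evaluate the left side by Proposition \ref{diagonal}, and the right side by (\ref{defChow}) and Lemma \ref{cohoB} (ii). This gives
\begin{equation}
\label{final}
D(a)=\sum_{i=0}^c\cl(P^i(x))\cdot\big(-(v+\varpi u)^{\ell-1}\big)^{c-i}
\end{equation}
in $H^{2c\ell}(X\times B)$, hence in $H^*(X)\otimes H^*(G)$ by Lemma \ref{cohoB} (i).

If $\ell$ is odd, reduce (\ref{final}) modulo $u$. In view of (\ref{deftop}), we obtain
$$\sum_{i=0}^cP^i(a)\cdot(-v^{\ell-1})^{c-i}=\sum_{i=0}^c\cl(P^i(x))\cdot(-v^{\ell-1})^{c-i}$$
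in the polynomial ring $H^*(X)[v]$. So $P^i(a)=\cl(P^i(x))$ for $i\leq c$, and both classes vanish for $i>c$.

If $\ell=2$, then (\ref{deftop}) and (\ref{final}) give
$$\sum_{j=0}^{2c}\Sq^j(a)\cdot u^{2c-j}=\sum_{i=0}^c\cl(\Sq^{2i}(x))\cdot(u^2+\varpi u)^{c-i}$$
in the polynomial ring $H^*(X)[u]$. As $\Sq^j(a)=0$ for $j>2c$ and $\Sq^{2i}(x)=0$ for $i>c$, setting $u=1$ completes the proof.
\end{proof}

\begin{rem}
The field $k$ need not be perfect. The scheme $Z^\ell$ may then be non-reduced, but its fundamental cycle is still $[Z]\times\dots\times[Z]$, which is what (\ref{defChow}) and Proposition \ref{key} require.
\end{rem}

\begin{thebibliography}{HK{\O}17}

\bibitem[Ben22]{Benoist}
O. Benoist, \emph{Steenrod operations and algebraic classes}, arXiv:2209.03685.

\bibitem[BJ15]{BJ}
P. Brosnan and R. Joshua, \emph{Comparison of motivic and simplicial operations in mod-$l$-motivic and \'etale cohomology}, Feynman amplitudes, periods and motives, Contemp. Math., vol. 648, Amer. Math. Soc., 2015, pp.~29--55.

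\bibitem[Bro03]{Brosnan}
P. Brosnan, \emph{Steenrod operations in Chow theory}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1869--1903.

\bibitem[Del77]{SGA45}
P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math., vol. 569, Springer, 1977.

\bibitem[Eps66]{Epstein}
D. B. A. Epstein, \emph{Steenrod operations in homological algebra}, Invent. Math. \textbf{1} (1966), 152--208.

\bibitem[FM87]{FM}
W. Fulton and R. MacPherson, \emph{Characteristic classes of direct image bundles for covering maps}, Ann. of Math. \textbf{125} (1987), 1--92.

\bibitem[Fri82]{Friedlander}
E. M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Studies, vol. 104, Princeton Univ. Press, 1982.

\bibitem[GW19]{GW}
B. Guillou and C. Weibel, \emph{Operations in \'etale and motivic cohomology}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1057--1090.

\bibitem[HK{\O}17]{HKO}
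M. Hoyois, S. Kelly and P. A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. \textbf{19} (2017), 3813--3849.

\bibitem[Hu26]{Hu}
J. Hu, \emph{Motivic Steenrod algebra and Thom obstructions without desingularization}, arXiv:2609.14128.

\bibitem[Lon21]{Lonergan}
G. Lonergan, \emph{Steenrod operators, the Coulomb branch and the Frobenius twist}, Compos. Math. \textbf{157} (2021), 2494--2552.

\bibitem[May70]{May}
J. P. May, \emph{A general algebraic approach to Steenrod operations}, The Steenrod algebra and its applications, Lecture Notes in Math., vol. 168, Springer, 1970, pp.~153--231.

\bibitem[SE62]{SE}
N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology operations}, Ann. of Math. Studies, vol.~50, Princeton Univ. Press, 1962.

\bibitem[Tot99]{Totaro}
B. Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory, Proc. Sympos. Pure Math., vol. 67, Amer. Math. Soc., 1999, pp.~249--281.

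\bibitem[Voe03]{Voevodsky}
V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES \textbf{98} (2003), 1--57.

\end{thebibliography}

\end{document}
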